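# $p$-elementary subgroups of the Cremona groups of higher rank

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be an algebraically closed field of characteristic $0$, and $\mathrm{Cr}_n$ the group of birational transformations of $\mathbb P^n_k$. Beauville [B1] determined the largest subgroups $(\mathbb Z/p)^r$ of $\mathrm{Cr}_2$. For a prime $p\ge5$ he found $r\le2$, with a single conjugacy class when $r=2$.

In higher dimension the problem has been studied through actions on rationally connected varieties. After work of Prokhorov [Pr] and J. Xu [X2], Kollár and Zhuang [KZ] proved that a faithful action of $(\mathbb Z/p)^r$ on such a variety of dimension $n$ satisfies
$$r\le \frac{pn}{p-1}.$$
Products of Fermat hypersurfaces of degree $p$ in $\mathbb P^p$ give equality for every $p$. Loginov [L2] has classified the finite abelian subgroups of $\mathrm{Cr}_3$ up to isomorphism. We prove two statements which are special to the Cremona group: both fail for rationally connected varieties.

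**Theorem.** *Let $G\cong(\mathbb Z/p)^r$ be a subgroup of $\mathrm{Cr}_n$, where $n\ge1$ and $p\ge5$ is prime.*

a) *We have $r<\dfrac{pn}{p-1}$, that is, $r\le n+\Big\lfloor\dfrac{n-1}{p-1}\Big\rfloor$.*

b) *If $n=3$, then $r\le3$, and for $r=3$ the group $G$ is conjugate to the $p$-torsion of the diagonal torus of $PGL_4(k)$.*

Products of projective lines and of Fermat cubic surfaces give equality for $p=2$ and $p=3$. So the equality $r=pn/(p-1)$ occurs in $\mathrm{Cr}_n$ exactly when $p=2$, or $p=3$ and $n$ is even. The new assertion in b) is the uniqueness of the conjugacy class: Beauville's result holds in dimension $3$ for the same range of primes.

In §1 we pass to Fano varieties and their Cox rings. We describe the actions with $r=pn/(p-1)$ in §2, and show in §3 that the underlying varieties are never rational. In §4 we classify the actions of $(\mathbb Z/p)^3$ on rationally connected threefolds. Exceptions appear for $p=5$, and we prove their irrationality in §5.

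Several ideas come from earlier work. The divisibility arguments of §2 refine those of Haution [H] and of [KZ]; Loginov [L1] uses related ones to characterize the Fermat quartic. The use of Cox rings follows [BMSZ]. The differential form of §3 is a version of Kollár's forms on inseparable covers [K1], which Totaro applied to stable rationality [To]. The use of symmetries in §5 is modelled on [B2].

## 1. Comments and first reductions

**(1.1)** The best conceivable statement is that $r\le n$ for all $n$ and all $p\ge5$, with one conjugacy class for $r=n$. We do not prove this. It would imply that no Fermat hypersurface of degree $p$ is stably rational, although those of dimension $\ge2p-4$ have a decomposition of the diagonal [FL, Thm. 1.7]. Unlike [B1], we also need characteristic $0$.

**(1.2)** From now on $p\ge5$, and $G=(\mathbb Z/p)^r$ acts faithfully on a rationally connected variety $X$ of positive dimension. By equivariant resolution and the minimal model program [BCHM], we may assume that $X\to B$ is a $G$-Mori fibre space.

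Write $G=G'\times G''$, where $G'$ is the kernel of the action on $B$, and put $F=k(B)^{G}$. The action of $G''$ descends the generic fibre to an $F$-variety $X_F$, and $k(X)=F(X_F)\otimes_Fk(B)$. This variety is *$G'$-Fano*: it is a terminal Fano variety with a faithful action of $G'$, whose invariant class group has rank $1$. The Kollár–Zhuang bound applies both to $(X_{\bar F},G')$ and to $(B,G'')$.

**(1.3)** Let $X$ be a $G$-Fano variety of dimension $n$ over a field $F\supset k$. Put $Z=X/G$ and $\tau=1-1/p$. Let $D_1,\dots,D_N$ be the prime components of the branch divisor. The pair $(Z,\tau\sum D_i)$ is klt and log Fano, and $\mathrm{Cl}(Z)$ is finitely generated of rank $1$.

Let $S$ be the Cox ring of $Z$ [ADHL], and $f_i\in S$ an equation of $D_i$. A homogeneous element has a *class* in $\mathrm{Cl}(Z)$ and a *degree* in $\mathrm{Cl}(Z)\otimes\mathbb Q\cong\mathbb Q$; nonconstant elements have positive degree. The group $\mathrm{Hom}(\mathrm{Cl}(Z),\mathbb G_m)$ acts on $\mathrm{Spec}\,S$ freely in codimension $1$. The variety $\mathrm{Spec}\,S$ has trivial canonical class, and is a finite cover of a cone over $Z$, étale in codimension $1$. Hence $(\mathrm{Spec}\,S,\tau\sum\mathrm{div}f_i)$ is klt [K2, 3.1], and $S$ is Gorenstein.

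**Lemma 1.4.** *We have $\tau N<n+1$. If $\tau N\ge n$, then $S$ is a polynomial ring. If $\tau N\ge n-1$, it is a complete intersection.*

*Proof.* Let $\mathfrak m$ be the maximal ideal of the vertex, and $\mathfrak q$ a reduction of $\mathfrak m$ with $n+1$ generators in the local ring. The multiplier ideal $\mathcal J(\mathfrak m^j)$ is trivial for $j\le\tau N$. For such an integer $j\le n+1$, Skoda's theorem [La, §9.6] gives
$$\mathfrak m^{n+1-j}\subset\mathcal J(\mathfrak m^{n+1})\subset\mathfrak q .$$
This is impossible for $j=n+1$, and gives regularity for $j=n$. For $j=n-1$, the maximal ideal of the Gorenstein ring $S_{\mathfrak m}/\mathfrak q$ has square zero. This ring then has length $\le2$, so $S$ has embedding dimension $\le n+2$. ∎

## 2. Actions of extremal rank

Fix a primitive $p$-th root of unity $\zeta$, and put $\lambda=1-\zeta$. For an equivariant coherent sheaf $\mathcal F$ on a projective variety and $g\in G$, let $\chi_g(\mathcal F)\in\mathbb Z[\zeta]$ be the alternating trace of $g$ on its cohomology. Up to Lemma 2.3 the ground field is algebraically closed.

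**Lemma 2.1.** *Let $G$ act on a smooth projective scheme of pure dimension $d$, with all orbits of size $\ge p^\mu$. Then $\chi_g(\mathcal F)$ has $\lambda$-adic valuation at least $(p-1)\mu-d$.*

*Proof.* We may assume $\mathcal F$ locally free. The holomorphic Lefschetz formula expresses $\chi_g(\mathcal F)$ as an integral over the fixed locus of $g$. Its integrand is built from the series $e^x$, $x/(1-e^{-x})$ and $1/(1-\zeta^ae^{-x})$, with one factor of the last kind for each normal direction.

The numbers $\lambda^{j-1}/j!$ are $\lambda$-integral for $j\ge1$. So the substitution $x\mapsto\lambda x$ makes the first two series, and $\lambda$ times the third, $\lambda$-integral. Therefore $\lambda^d\chi_g(\mathcal F)$ is a $\lambda$-integral combination of Chern numbers of $G$-equivariant bundles on $G$-stable unions of fixed components. These numbers are degrees of invariant zero-cycles [KZ, §3], hence multiples of $p^\mu$. ∎

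**(2.2)** We will combine this with dévissage. The class of an equivariant sheaf is a sum of direct images of classes on equivariant resolutions of the varieties $G\cdot T$, where $T$ runs over irreducible subvarieties of its support.

**Lemma 2.3.** *If $(\mathbb Z/p)^h$ acts faithfully on a terminal germ $(V,x)$ of dimension $c\ge2$, then $pc-(p-1)h\ge2$.*

*Proof.* Take an equivariant plt blow-up $V'\to V$ of $x$, with exceptional divisor $E$; to get one, apply [X1, Lemma 1] to the quotient pair and pull back. Over $V$ the divisor $-E$ is ample, and $K_{V'}\equiv aE$ with $a>0$.

Let $\pi:\tilde V\to V'$ be an equivariant log resolution and $\tilde E$ the strict transform of $E$. The divisor $M=\lceil K_{\tilde V}-\pi^*K_{V'}\rceil$ is effective and exceptional. Put $\mathcal L=\mathcal O_{\tilde E}(M+\tilde E)$. By Kawamata–Viehweg vanishing, $\mathcal L$ has no higher cohomology and $\mathcal O(M)$ has no higher direct images on $V$. Since $\mathcal O(M)$ and $\mathcal O(M+\tilde E)$ both have direct image $\mathcal O_V$, we also get $H^0(\mathcal L)=0$. Thus $\chi(\mathcal L)=0$, whereas $\chi(\mathcal O_{\tilde E})=1$ because $E$ is of Fano type.

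The orbits on $\tilde V$ have at least $p^{h-c}$ points. If the lemma fails, then $(p-1)(h-c)\ge\dim\tilde E$. By 2.1 and 2.2, every equivariant torsion sheaf on $\tilde E$ then has Euler characteristic divisible by $p$. A semi-invariant rational section of $\mathcal L$ gives $\chi(\mathcal L)\equiv\chi(\mathcal O_{\tilde E})\pmod p$, a contradiction. ∎

In the rest of this section we assume $n=(p-1)m$ and $r=pm$, with $m\ge1$.

**Lemma 2.4.** *In the situation of (1.3) we have $N\ge r+1$.*

*Proof.* We work over $\bar F$. Let $T\subset X$ be irreducible, and let $h$ be the rank of the subgroup fixing it pointwise. On a resolution of $G\cdot T$ the stabilizers have rank $\le h+\dim T$, so the bound of Lemma 2.1 is $p\,\mathrm{codim}\,T-(p-1)h$. This equals $1$ for a ramification divisor, and $p$ for any other divisor. It is $\ge2$ in codimension $\ge2$, by Lemma 2.3 applied to a general invariant slice.

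For an orbit $P$ of ramification divisors, let $\nu_P\in G$ be the element which fixes $P$ and multiplies a local equation by $\zeta$. Put $\varepsilon_P(g)=\chi_g(\mathcal O_P)$; it is divisible by $\lambda$. An equivariant sheaf of rank $1$ on $P$ is generically a twist of $\mathcal O_P$ by a character, so its trace is $\varepsilon_P(g)$ modulo $\lambda^2$. Since $\chi_g(\mathcal O_X)=1$, every invariant Weil divisor $D$ satisfies
$$\chi_g(\mathcal O_X(D))\equiv1+\sum_P\mathrm{mult}_P(D)\,\varepsilon_P(g)\pmod{\lambda^2}.$$
Apply this to the divisor of an eigenfunction with character $\zeta^{\xi}$, where $\xi\in\mathrm{Hom}(G,\mathbb Z/p)$. We obtain
$$\pm\,\xi(g)\lambda\equiv\sum_P\xi(\nu_P)\,\varepsilon_P(g)\pmod{\lambda^2}.$$
In particular the $\nu_P$ span $G$.

Suppose that the set $\{\nu_P\}$ is a basis. Take for $g$ one of its elements and for $\xi$ the corresponding coordinate. Only the $P$ fixed by $g$ contribute. For these $\varepsilon_P(g)$ is a rational integer divisible by $\lambda$, hence by $\lambda^2$, a contradiction. So there are at least $r+1$ distinct elements $\nu_P$. Galois conjugate divisors give the same element, and the lemma follows. ∎

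**Proposition 2.5.** *Let $X$ be a $G$-Fano variety of dimension $n$ over $F$. Then $X$ is birational to a geometrically integral complete intersection*
$$\sum_{i=0}^ra_{ji}x_i^p=0\qquad(1\le j\le m)$$
*in $\mathbb P^r_F$, and $F(X)^G$ is generated over $F$ by the $x_i^p/x_0^p$. The matrix $(a_{ji})$ has rank $m$ and satisfies:*

$(*)$ *a nonempty set of columns of rank $s<m$ has fewer than $ps$ elements.*

*Proof.* We have $\tau(r+1)=n+\tau$. By Lemmas 1.4 and 2.4, $N=r+1$ and $S$ is a polynomial ring in $n+1$ homogeneous variables. Thus $Z$ is toric.

For $\delta\in\mathrm{Cl}(Z)$, let $n_\delta$ be the number of variables of class $\delta$ and $N_\delta$ the number of $f_i$ of class $\delta$. The numbers $c_\delta=n_\delta-\tau N_\delta$ lie in $\frac1p\mathbb Z$ and have sum $1/p$. Give weight $2$ to the variables of class $\delta$ and weight $1$ to the others. Every $f_i$ of class $\delta$ has weight $\ge2$, so the klt condition gives $1/p+c_\delta>0$. Hence $c_\delta\ge0$; in particular each $f_i$ has the class of a variable.

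Let $\delta_0$ be the class of a variable of maximal degree, normalized to be $1$. Suppose that some variable has another class. Give weight $0$ to the variables of class $\delta_0$, and weight each other variable by its degree. This defines a nonzero integer-valued toric valuation of $F(Z)$. Its log discrepancy for $(Z,\tau\sum D_i)$ is at most $\sum_{\delta\ne\delta_0}c_\delta\deg\delta\le1/p$.

The corresponding divisor over $X$ has log discrepancy $\le1$, so it is not exceptional. Thus exactly one variable $z$ has class $\ne\delta_0$. Freeness of the action along $z=0$ gives $\mathrm{Cl}(Z)=\mathbb Z\delta_0$, and $0<\deg z\le1$ then forces $z$ to have class $\delta_0$, a contradiction.

So $Z=\mathbb P^n_F$ and the $D_i$ are hyperplanes. They have no common point, since $\tau N>n$. Number them from $0$ to $r$. By Kummer theory $F(X)$ is generated by the $p$-th roots of the $f_i/f_0$, after rescaling the $f_i$. The $m$ linear relations between the $f_i$ give the equations.

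Let $C$ be a nonempty set of columns of rank $s<m$. If $|C|=s$, then $|C|<ps$. Otherwise the $h=r+1-|C|$ hyperplanes $D_i$, $i\notin C$, meet in codimension $c=n+1-|C|+s$. Since $h>c$, we have $c\ge2$. Blow up this subspace. Terminality of $X$ gives $1<p(c-\tau h)=1+ps-|C|$. ∎

**(2.6)** Now let $X$ be any rationally connected $k$-variety with such an action. In (1.2), both the fibre and the base must attain the Kollár–Zhuang bound. By induction we get a tower of $G$-stable fields
$$k=L_0\subset L_1\subset\dots\subset L_e=k(X).$$
Here $L_j$ is the function field over $L_{j-1}$ of a complete intersection as in 2.5, with coefficients in $L_{j-1}^G$, and $L_j^G=L_{j-1}^G(x_i^p/x_0^p)$.

## 3. A $p$-adic obstruction to rationality

The irrationality of $L_1$ would not imply that of $L_e$. We will construct a differential form on $L_1$ which obstructs the rationality of the whole tower.

**(3.1)** Extend the $p$-adic absolute value to $k$, with value group $p^{\mathbb Q}$. An extension to a finitely generated field $E/k$ is *divisorial* if the residue extension has the same transcendence degree as $E/k$. Its value group is again $p^{\mathbb Q}$.

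By the stability theorem [Ku], the valuation ring $\mathcal O_E$ is then essentially smooth over $\mathcal O_k$, and its integral closure in a finite extension is finite and free. The free modules $\Omega^i_{\mathcal O_E/\mathcal O_k}$ define norms on the spaces $\Omega^i_{E/k}$; these are the Kähler norms of [Te]. We will use the following properties.

- We have $|df|\le|f|$ and $|\alpha\wedge\beta|\le|\alpha||\beta|$.
- An extension of divisorially valued fields with separable residue extension preserves the norms.
- If $E'/E$ is finite and $\alpha$ is a form of top degree on $E'$, then $|\mathrm{Tr}\,\alpha|\le\max|\alpha|_w$, where $w$ runs over the extensions of the valuation. Indeed the trace of a finite flat morphism of smooth schemes preserves regular forms of top degree.

**Lemma 3.2.** *Let $(a_{ji})$ be a matrix as in 2.5, over a valued extension of $k$ with value group $p^{\mathbb Q}$. After row operations and multiplication of the columns by elements of $k^*$, its entries are integral, and there are $m$-element sets $J_0,\dots,J_p$ such that:*

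- *$J_1,\dots,J_p$ partition $\{1,\dots,r\}$, and $J_0$ is obtained from $J_1$ by replacing one element by $0$;*
- *the columns in $J_1$ form the identity matrix, and all the minors $a_{J_\ell}$ are units.*

*Proof.* Edmonds' theorem [E] says that a finite family of vectors is a union of $p$ independent families if every subfamily $C$ satisfies $|C|\le p\,\mathrm{rk}\,C$. By $(*)$, the columns $1,\dots,r$ split into $p$ bases. So the point $o=(1/p,\dots,1/p)$ lies in the convex hull of the characteristic vectors $\mathbf 1_J$ of the bases.

Take a rational affine function supporting, above $o$, the upper convex hull of the points $(\mathbf 1_J,\log_p|a_J|)$, and rescale accordingly. Then $|a_J|\le1$ for all $J\subset\{1,\dots,r\}$, and $o$ is a convex combination of vectors $\mathbf 1_J$ with $|a_J|=1$. Make one of these bases the identity. The columns $1,\dots,r$ become integral, and their reductions satisfy Edmonds' condition. This gives $J_1,\dots,J_p$, and we make $J_1$ the identity. Finally scale the column $0$ to have norm $1$, and exchange it with a suitable element of $J_1$. ∎

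**(3.3)** Normalize the equations of $L_1$ in this way; $m$ and $r$ now refer to this first step. Index the rows by $J_1$. Choose $b_{ji}\in k$ with $b_{ji}^p=a_{ji}$ and $b_{jj}=1$, and put $z_{ji}=b_{ji}x_i/x_j$. The equations read $\sum_iz_{ji}^p=0$.

For $|I|=m$, let $q_I$ and $q'_I$ be the minors of $(z_{ji})$ and $(z_{ji}^p)$ on the columns $I$. Let $M$ be the matrix with $2m$ rows obtained by stacking $(z_{ji}^p)$ over $(z_{ji})$, and $\Delta_T$ its minor on a set $T$ of $2m$ columns. Abbreviate $q_\ell=q_{J_\ell}$ and $\Delta_{\ell\ell'}=\Delta_{J_\ell\cup J_{\ell'}}$. Define
$$\eta=\frac{q_0q_1\cdots q_p}{\Delta_{12}}\bigwedge_{i\in J_3\cup\dots\cup J_p}d\log\frac{x_i}{x_0},\qquad \Phi=\max\big(|q_I|,\ |q_\ell|^{-1},\ |\Delta_{\ell\ell'}|^{-1}\big).$$
The maximum is over all $I$, over $0\le\ell\le p$ in the second term, and over $1\le\ell<\ell'\le p$ in the third. These expressions make sense for any solution $(x_i)$ with nonzero coordinates in a valued field. Since $q_1=1$, we have $\Phi\ge1$.

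**Proposition 3.4.** *There is a divisorial valuation of $L_e$ for which $\Phi=1$ and $|\eta|=1$.*

*Proof.* We extend the valuation up the tower, with separable residue extensions, maintaining the following property of the field $L$ reached:

(P) for every $a\in L^G$ there is $b\in L$ with $|a-b^p|\le|pa|$.

It holds for $L=k$. Apply Lemma 3.2 over $L^G$ to the next system of equations, and write $a_{ji}=b_{ji}^p+pc_{ji}$ with $b_{ji},c_{ji}\in\mathcal O_L$, the matrix $(b_{ji})$ being the identity on $J_1$. Put $x_0=1$ and $l_j=\sum_ib_{ji}x_i$. The equations are equivalent to
$$l_j=p^{1/p}y_j,\qquad y_j^p=\frac1p\Big(l_j^p-\sum_ib_{ji}^px_i^p\Big)-\sum_ic_{ji}x_i^p .$$
They define a scheme over $\mathcal O_L$. Its special fibre is a purely inseparable cover of the linear space $\Lambda=\{l_j=0\}$. On this fibre the Jacobian matrix with respect to the $x_i$ is $M$, up to monomial factors in the rows and columns.

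We can solve the equations of $\Lambda$ for any one of the groups of variables $J_1,\dots,J_p$. So the variables in $J_\ell\cup J_{\ell'}$ are independent on $\Lambda$. After clearing denominators, $\Delta_{\ell\ell'}$ contains the monomial $\prod_{J_\ell}x_i^p\prod_{J_{\ell'}}x_i$ with unit coefficient. It is therefore nonzero on $\Lambda$.

Our scheme is thus smooth at the generic point of its special fibre. The local ring there is a divisorial valuation ring with separable residue extension. The new invariant field is generated over $L^G$ by the $x_i^p$, $i\notin J_1\cup\{0\}$, and these $x_i$ have algebraically independent residues. Applying (P) to the coefficients of polynomials gives (P) for the new field.

At the first step the $q_\ell$ and $\Delta_{\ell\ell'}$ are units, so $\Phi=1$. The $dy_j$ and the $dx_i$, $i\in J_3\cup\dots\cup J_p$, form a basis of the integral differentials. Hence $|\eta|=1$, and this persists up the tower by (3.1). ∎

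The next estimate is the point where $p\ge5$ is essential.

**Proposition 3.5.** *There is $\rho_0>1$ such that, for any solution $(x_i)$ with nonzero coordinates in a divisorially valued field, $1<\Phi\le\rho_0$ implies $|\eta|<1$.*

*Proof.* Assume $\Phi\le\rho_0$ and $|\eta|\ge1$; we will show $\Phi=1$. Call a number *large* if it is at least $\rho_0^{-C}$, where $C$ denotes constants depending only on $p$ and $m$. We take $\rho_0$ so close to $1$ that the large numbers below exceed the errors of size $\rho_0^C|p|^{1/p}$. Note that $|z_{ji}|\le\rho_0$, and that $|q'_I|=|q_I|^p$ when $|q_I|$ is large.

Multiply all the $x_i$ by a new variable with the Gauss norm. Put $\omega_i=d\log x_i$ and $\omega_I=\bigwedge_{i\in I}\omega_i$. Then
$$|\eta|=\gamma\,|q_0\cdots q_p|,\qquad\text{where }\gamma=|\omega_{(J_1\cup J_2)^c}|/|\Delta_{12}| .$$
In particular $\gamma$ is large.

*Two formulas.* We have $\sum_iz_{ji}^p\omega_i=0$ and $\sum_iz_{ji}\omega_i=dl_j/x_j$. The latter form has norm at most $|\sum_iz_{ji}|\le\rho_0|p|^{1/p}$. Changing the $\omega_i$, $i\in J_1\cup J_2$, by errors of the allowed size, we get an exact solution of $M\omega=0$. Cramer's rule then gives
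$$|\omega_{T^c}|=\gamma\,|\Delta_T|\qquad\text{whenever }|\Delta_T|\text{ is large.}\tag{A}$$

Next let $I,I'$ be disjoint, with $|q_I|$ and $|q_{I'}|$ large, and let $\beta$ be a form divisible by $\omega_I$. We claim that
$$|q_I^pq_{I'}|\,|\beta\wedge\omega_{I'}|\le|\Delta_{I\cup I'}|\,|\beta| .\tag{B}$$
Write $I'=\{i_1,\dots,i_m\}$. In the determinant $\Delta_{I\cup I'}$, replace the upper halves of the columns $i_{s+1},\dots,i_m$ by zero, and divide by $q'_Iq_{I'}$. Call the result $P_s$; thus $P_0=\pm1$.

The row denominators cancel, so $P_s$ is a Laurent polynomial in the $x_i$ with $i\in I\cup\{i_1,\dots,i_s\}$. Moreover $P_s-P_{s-1}$ is homogeneous of degree $p-1$ in $x_{i_s}$. With $\beta_s=\beta\wedge\omega_{i_1}\wedge\dots\wedge\omega_{i_s}$, we get
$$\beta_{s-1}\wedge dP_s=(p-1)(P_s-P_{s-1})\beta_s .$$
Hence $|P_{s-1}||\beta_s|\le|P_s||\beta_{s-1}|$. Induction gives $|\beta_s|\le|P_s||\beta|$, and $s=m$ is (B).

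*The minors $q_I$.* Let $I_1,\dots,I_4$ be disjoint, with all $|q_{I_j}|$ large, and with $I_3,I_4$ among $J_1,\dots,J_p$. By (A) and (B),
$$\gamma\,|\Delta_{I_3\cup I_4}|\le|\omega_{I_1}\wedge\omega_{I_2}|\le|\Delta_{I_1\cup I_2}|/|q_{I_1}^pq_{I_2}| .$$
So $|\Delta_{I_1\cup I_2}|$ is large too, and the same inequality holds with the two pairs exchanged. Multiplying the two and using $|\eta|\ge1$, we obtain
$$|q_{I_1}^pq_{I_2}q_{I_3}^pq_{I_4}|\le|q_0\cdots q_p|^2 .\tag{C}$$

Let $Q_0$ be the smaller of $|q_0|,|q_1|$, and $Q_1\ge\dots\ge Q_p$ the other numbers $|q_\ell|$. The latter come from disjoint sets. Apply (C) to the pairs corresponding to $(Q_1,Q_3)$ and $(Q_2,Q_4)$, at least one of which avoids $J_0$. This gives
$$\Big(\frac{Q_1}{Q_0}\Big)^2\,\frac{Q_1^{p-4}Q_2^{p-2}}{Q_3Q_4Q_5^2\cdots Q_p^2}\le1 .$$
The second fraction has $2p-6$ factors above and below, and each upper factor is at least each lower one. As $p\ge5$, it follows that $Q_0=Q_1=Q_p$. So all the $|q_\ell|$ equal $1$.

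Suppose that some $|z_{ji}|>1$. Take for $I_1$ the set $J_1$ with $j$ replaced by $i$, and for $I_2,I_3,I_4$ three of the sets $J_2,\dots,J_p$ not containing $i$. This contradicts (C). Hence $|q_I|\le1$ for all $I$, and $\gamma\ge1$.

*The minors $\Delta_{\ell\ell'}$.* Let $a,b,c,d,e$ be distinct elements of $\{1,\dots,p\}$. Formula (A) and two applications of (B) give $\gamma|\Delta_{ab}|\le|\Delta_{cd}||\Delta_{ce}|$. Similarly $\gamma|\Delta_{cd}|\le|\Delta_{ab}|$. Therefore $|\Delta_{ce}|\ge\gamma^2\ge1$, and $\Phi=1$. ∎

**(3.6)** *Proof of part* a) *of the Theorem.* Suppose that the Kollár–Zhuang bound is attained in $\mathrm{Cr}_n$. Then (2.6) applies, with $L_e=L=k(y_1,\dots,y_n)$. Extend the valuation of 3.4 to $\bar L$. Translate the $y_j$ so that the functions $x_i/x_0$ of (3.3) are regular and nonzero at the origin.

The substitution $y\mapsto ty$ gives a solution $(x_i(t))$ in $L(t)$, and a form $\eta(t)$. Write
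$$\alpha=d\log(1-1/t)\wedge\eta(t)=dt\wedge\beta,\qquad\beta\in L(t)\otimes_L\Omega^{(p-2)m}_{L/k}.$$
For $c\in\mathbb P^1(\bar L)$, let $\Phi(c)\in[1,\infty]$ be obtained by evaluating at $t=c$ the rational functions in the definition of $\Phi$.

Suppose $\Phi(c)\le\rho_0$. Then all the $q'_I$ are regular at $c$, and the $q'_{J_\ell}$ do not vanish there. So the $J_\ell$ are bases of minimal weight of the matrix $(a_{ji})$, for the weights $\mathrm{ord}_c\,x_i(t)$. Let $C$ be the set of columns of least weight. Each $J_\ell$ meets $C$ in $\mathrm{rk}\,C$ elements, so $|C|\ge p\,\mathrm{rk}\,C$. By $(*)$ we have $\mathrm{rk}\,C=m$, and $C$ contains all the $J_\ell$. Thus all the $x_i/x_0$ are units at $c$, and $\eta(t)$ is regular there.

The form $\eta(t)$ restricts to $\eta$ at $t=1$, where $\Phi=1$. If $\Phi(0)\le\rho_0$, it restricts to $0$ at $t=0$. Hence for $1<\rho\le\rho_0$,
$$\eta=\sum_{\Phi(c)<\rho}\mathrm{Res}_c(\beta\,dt).\tag{D}$$

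Let $\Sigma\subset\bar L$ be a finite Galois-stable set containing the finite poles of $\beta$, and the finite zeros and poles of the functions defining $\Phi$. The closed discs centred in $\Sigma$ form a finite tree, with ends $\Sigma\cup\{\infty\}$. The Gauss norm of a disc $D$ gives a value $\Phi(D)$. This function is continuous, and monomial in the radius along each edge.

Choose $\rho\in p^{\mathbb Q}\cap(1,\rho_0]$ distinct from the values at the vertices and ends. Only finitely many discs $D$ of the tree have $\Phi(D)=\rho$. Their radii lie in $p^{\mathbb Q}$, so they define divisorial valuations of $L(t)$. By Proposition 3.5, $|\alpha|_D<1$.

Count with signs the crossings of the level $\rho$ on the path from each $c\in\Sigma$ to $\infty$. Since the sum of all residues is zero, (D) becomes
$$\eta=\sum_{\Phi(D)=\rho}\pm\sum_{c\in D}\mathrm{Res}_c(\beta\,dt).$$
Group the discs into orbits under the Galois group of the henselization of $L$. The sign is constant on each orbit. We claim that each orbit contributes a form of norm $<1$.

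Let $\varphi(t)$ be the minimal polynomial of a centre of $D$ over the henselization. After a finite extension inside the henselization, which changes no norms, we may assume $\varphi\in L[t]$. The union of the conjugates of $D$ is $\{|\varphi|\le R\}$, with $R=|\varphi|_D$. The norm $|\cdot|_D$ is the only extension to $L(t)$ of the Gauss norm of radius $R$ on $L(\varphi)$.

Expand $\beta$ in wedge products of a basis of $\Omega^1_{\mathcal O_L/\mathcal O_k}$, and let $h\in L(t)$ be one coefficient. Write $\mathrm{Tr}(h\,dt)=h_1\,d\varphi$, with $h_1\in L(\varphi)$. Multiply $\alpha$ by the complementary basis vectors and apply the trace inequality of (3.1). We get $R\,|h_1|_R<1$. By Cauchy's inequality, the sum of the residues of $h_1d\varphi$ in $\{|\varphi|\le R\}$ has absolute value $<1$. This is the sum of the residues of $h\,dt$ in the conjugates of $D$, which proves the claim.

Thus $|\eta|<1$, contradicting Proposition 3.4. ∎

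*Remark* 3.7. We may first adjoin variables to $L_e$, with the Gauss norm. So no *stably* rational variety attains the Kollár–Zhuang bound for $p\ge5$.

## 4. Automorphisms of Fano threefolds

We now take $n=r=3$; by the Lefschetz principle we may assume $k=\mathbb C$. Call an action *toric* if it is birational to the action of the $p$-torsion of a split torus on that torus.

**Proposition 4.1.** *Let $G=(\mathbb Z/p)^3$ act faithfully on a rationally connected threefold $X$. Either the action is toric, or $p=5$ and $X$ is equivariantly birational to*
$$X_P:\quad y^2=x_1^5+x_2^5+P(x_3^5),$$
*where $P$ is a polynomial of degree $1$ or $2$ with $P(0)\ne0$, and $G$ acts diagonally on the $x_i$.*

The proof occupies this section.

**(4.2)** Suppose that $X$ has an equivariant rational fibration in rational curves or in del Pezzo surfaces. Decompose the action as in (1.2). The ranks of $G'$ and $G''$ equal the dimensions of the fibre and the base, and the action on the base is toric [B1].

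By [B1, §§2–3], the geometric fibre is $\mathbb P^1$ or a del Pezzo surface of degree $\ge6$, and $G'$ is the $p$-torsion of a maximal torus $T$ of its automorphism group. This torus is the identity component of the centralizer of $G'$, so it is defined over $F$. The Galois group acts trivially on its character lattice modulo $p$, so $T$ is split by Minkowski's lemma. Its open orbit is a trivial torsor, and the action on $X$ is toric.

We therefore assume that there is no such fibration, and that $X$ is $G$-Fano.

**(4.3)** In the notation of (1.3), put $R=S[x_1,\dots,x_N]/(x_i^p-f_i)$. This ring is klt and Gorenstein. Let $Y$ be its spectrum with the vertex removed. A one-dimensional diagonalizable group $H$, extension of $\mathrm{Hom}(\mathrm{Cl}(Z),\mathbb G_m)$ by $\mu_p^N$, acts on $Y$ with quotient $Z$. The only elements fixing a divisor are those of the $N$ factors $\mu_p$, the $i$-th of which has fixed locus $x_i=0$.

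By Kummer theory $k(X)$ is a subfield of $k(Y)$. So $X=Y/H_0$ with $H/H_0=G$, and $H_0$ acts freely in codimension $1$. The slices transverse to the orbits are therefore Gorenstein terminal threefold germs. By purity, $H_0$ acts freely outside finitely many orbits. The $p$-torsion of $H$ has rank $\ge4$.

**Lemma 4.4.** *Let $V$ be the slice at a point of $Y$ whose stabilizer contains a group $E\cong(\mathbb Z/p)^3$. Either $V$ is smooth and exactly three of the $x_i$ vanish at the point, or exactly two vanish and $V$ has, in formal eigencoordinates, an equation*
$$y_1y_2=\psi(y_3^p,y_4^p),$$
*where $\psi$ contains a pure power of each variable.*

*Proof.* If $V$ is smooth, $E$ is the diagonal group $\mu_p^3$, and the assertion is clear. Otherwise $V$ is an isolated compound Du Val singularity [R]. The exponents of the monomials of its equation lie, modulo $p$, on an affine line in $\mathbb F_p^4$. By the equivariant splitting lemma, the equation is $y_1^2=\varphi(y_2,y_3,y_4)$ or $y_1y_2=\varphi(y_3,y_4)$. In both cases all the exponents of $\varphi$ are congruent modulo $p$.

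In the first case $\varphi$ contains a monomial of degree $2$ or $3$. This monomial then divides $\varphi$, and the singularity is not isolated.

In the second case $\varphi$ is reduced, so $\varphi=y_3^ay_4^b\psi(y_3^p,y_4^p)$ with $a,b\le1$ and $\psi$ as stated. If $a=1$, the element $(\zeta,1,\zeta,1)$ of $E$ has fixed locus the plane $y_1=y_3=0$. By (4.3) this plane is a Cartier divisor, which is impossible on a singular $V$. So $a=0$, and likewise $b=0$. The only divisors fixed by a nontrivial element are then $y_3=0$ and $y_4=0$. ∎

**Lemma 4.5.** *We have $N\ge3$.*

*Proof.* On a smooth projective threefold with a faithful action of $G$, the localization formula modulo $p$ [AP] gives
$$24\,\chi(\mathcal O)\equiv\sum_{x\text{ fixed}}\frac{c_1(T_x)c_2(T_x)}{c_3(T_x)}$$
in the fraction field of $\mathrm{Sym}\,\mathrm{Hom}(G,\mathbb F_p)$. Apply it to functorial resolutions. For a threefold with rational singularities, $\chi(\mathcal O)$ modulo $p$ becomes a sum of terms $\varepsilon(x)$ over the $G$-fixed points, each depending only on the formal germ. We show that if $N\le2$ all these terms vanish on $X$, contradicting $\chi(\mathcal O_X)=1$.

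At a fixed point $x$ we have $X=V/\mu$ and $G=K/\mu$, where $K$ is a stabilizer in $H$ and $V$ is singular as in Lemma 4.4. In the classification of terminal points [R, §6] this is the type $cA/|\mu|$, so we may assume that $\mu$ fixes $y_4$. Then $K$ fixes $y_4^p$, hence the equation $\varphi$ of $V$. So $K$ lies in the torus $T=\{(t,t^{-1},t_3,t_4)\}$. By finite determinacy we may take $\varphi$ to be a polynomial.

Let $Y_s\subset\mathbb P^4$ be the closure of $\{\varphi+\sum c_iy_i^d=s\}$, where the $c_i$ are general and $d$ is a large multiple of $|K|$. It is smooth for general $s$, and $Y_0$ has only the singularity $V$. A point of $\mathbb P^4$ other than a coordinate point has a $T$-stabilizer of $p$-rank $\le2$. So $G$ has no fixed point on $Y_s/\mu$ for $s\neq0$, and only the origin on $Y_0/\mu$. As $\chi(\mathcal O_{Y_s/\mu})$ is constant, $\varepsilon(x)=0$. ∎

**(4.6)** By Lemma 1.4, $N$ is $3$ or $4$ and $S$ is a complete intersection. Put $u_i=x_i^p$, and choose a minimal set of further homogeneous generators $y_1,\dots,y_c$ of $S$. Then $R$ is defined in $k[x,y]$ by $N+c-4$ homogeneous equations $q_j(u,y)$, and the $q_j(0,y)$ have no linear terms. Since $R$ is klt, inversion of adjunction [K2, 4.9] gives, for any positive weights $w$,
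$$\sum w(x_i)+\sum w(y_j)>\sum w(q_j).\tag{E}$$
Take $w(y_j)=1$ and $w(x_i)=2/p$. For $N=4$ we get $c\le1$. For $N=3$ we get $c\le3$, with equality only if $p=5$.

Every $u_i$ occurs in an equation, since otherwise rescaling $x_i$ would give a fibration in rational curves. Normalize the largest degree of an equation to be $1$; then $\deg u_i\le1$. We will also use the following remark.

$(\dagger)$ *If there is one equation and $u_1,u_2,u_3$ have degree $1$, the degrees of the two variables other than $x_1,x_2,x_3$ are multiples of $1/p$.*

Indeed $\mathbb G_m\subset H_0$ acts generically freely on the surface in $Y$ where these two variables vanish.

**(4.7)** *The case $N=4$.* There is one equation $q(u,y)$. By Lemma 4.4 it is monic in $y$, of some degree $d\ge2$, and it has simple roots in $y$ when exactly one $u_i$ is nonzero. So for each $i$ it contains a monomial $u_i^a$ or $yu_i^a$. Thus $\deg u_i=1$ or $\deg u_i\le1-1/d$.

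By (E), $\sum\deg u_i>p(1-1/d)$. This gives $d\le4$, so by $(\dagger)$ at most two of the $u_i$ have degree $1$. Then $4-2/d>p(1-1/d)$, which forces $d=2$ and $p=5$.

After completing the square we have $\deg u_i=1/k_i$, with integers $k_i$ such that $\sum1/k_i>5/2$. Order them increasingly. Then $k_1=k_2=1$ and $1/k_3+1/k_4>1/2$. The equation is
$$y^2=u_1+u_2+\psi(u_3,u_4),$$
where $\psi$ contains $u_3^{k_3}$ and $u_4^{k_4}$. If $k_3$ and $k_4$ are not coprime, then $k_3=2$ or $k_3=k_4=3$.

**(4.8)** *The case $N=3$.* There is an element $\sigma\in H$ of order $p$ fixing the three $x_i$. It fixes no divisor. So there are more $\sigma$-invariant equations than $\sigma$-invariant variables $y_j$; in particular $c\ge2$.

Let us exclude $c=3$, $p=5$. The weights $w(y_j)=1$, $w(x_i)=3/5$ in (E) show that each $q_j(0,y)$ has a nonzero quadratic part, for any choice of the two equations.

Suppose that no $y_j$ is invariant. One equation, say $q_1$, is invariant, and we may assume that it contains $y_1y_2$. Replacing $\sigma$ by a power, let it act on $y$ with exponents $(2,3,a)$, $1\le a\le4$. Let $w$ and $w'$ give the $y_j$ the weights $(2,3,a)$ and $(3,2,5-a)$, and the $x_i$ weight $1$.

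For either system, the monomials of $q_j$ have congruent weights modulo $5$. No monomial of $q_j$ is lighter than a quadratic one by $5$ or more. So $q_j$ has the weight of any of its quadratic monomials, and $w(q_j)+w'(q_j)=10$. Adding the two integral inequalities (E) gives $21\ge22$, a contradiction.

Suppose that $y_3$ is invariant. Then both equations are invariant, and $y_1,y_2$ are not. The weights $(5/3,5/3,5/2)$ for $y$ and $1$ for $x$ show that $y_1y_2$ occurs, say in $q_1$. We may assume that it does not occur in $q_2$, which then contains $y_3^2$. Both equations are polynomials in $y_1y_2,\,y_1^5,\,y_2^5,\,y_3,\,u$.

Say $\deg y_1\ge\deg y_2$; then no monomial of $q_1$ is divisible by $y_1^5$. As $Y$ is smooth along $x=0$, consideration of the $y_1$-axis shows that some monomial of $q_2$ is. Hence $\deg q_2=1$ and $\deg q_1\le2/5$. Now (E) gives $\sum\deg u_i>5/2$, so each $\deg u_i>1/2$. Thus $q_1$ involves neither $u$ nor $y_3$, and is divisible by $y_2$. This is impossible, since $R$ is a domain.

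**(4.9)** So $c=2$. The equation $q$ is $\sigma$-invariant, $y_1$ and $y_2$ are not, and $q(0,y)$ is reduced by Lemma 4.4. If $q$ contained $y_1y_2$, the curves $x=\text{const}$ would be rational, contrary to (4.2).

Put $\theta=1-\deg y_1-\deg y_2$. By (E), $p\theta<\sum\deg u_i\le3$. Up to symmetry, $q$ contains one of the following pairs of monomials, with $a,b\ge2$:

- $y_1^a$ and $y_2^b$, where $p\mid a$ and $p\mid b$; here $\theta\ge1-2/p$;
- $y_1^ay_2$ and $y_2^b$, where $p\mid b$; here $\theta=(1-1/a)(1-1/b)$;
- $y_1^ay_2$ and $y_1y_2^b$, where $a\le b$ and $p\mid ab-1$; here $\theta=(a-1)(b-1)/(ab-1)$.

The inequality $\theta<3/p$ excludes the first pair and forces $p=5$. It leaves only $a=2$, or the second pair with $(a,b)=(3,5)$.

In these cases there is no invariant monomial of degree $1$ or $2$ in $y$. By Lemma 4.4 the $x_i$-axis is then not contained in $Y$. So $q$ contains a power $u_i^{k_i}$ for each $i$. If $(a,b)=(3,5)$, then $\sum1/k_i>8/3$ and all the $k_i$ equal $1$. But $\deg y_1=4/15$, contradicting $(\dagger)$.

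So $a=2$, and $\deg y_2\le1/5$. Then $q$ is quadratic in $y_1$, and by invariance the coefficients of $y_1$ and $y_1^2$ are divisible by $y_2$. Complete the square and put $u_4=y_2^5$. The equation now expresses $y_1^2y_2$ as a polynomial in $u_1,\dots,u_4$, containing a power $u_4^{k_4}$. Inequality (E) reads
$$\frac1{k_1}+\frac1{k_2}+\frac1{k_3}+\frac1{2k_4}>\frac52 .$$
We may thus assume $k_1=k_2=1$. If $k_3$ and $k_4$ are not coprime, then $k_3=2$. The $\sigma$-invariant functions of $y_1,y_2$ are generated by $u_4$ and $y=y_1y_2^3$, and
$$y^2=u_4\big(u_1+u_2+\psi(u_3,u_4)\big).$$

**(4.10)** In both (4.7) and (4.9), $k(Z)$ is the field of functions of class $0$ on a hypersurface $y^2=u_4^\epsilon(u_1+u_2+\psi)$, with $\epsilon\in\{0,1\}$. It has degree $\le2$ over the field generated by the Laurent monomials of class $0$ in the $u_i$. The fifth roots of these monomials lie in $k(Y)$, and generate an extension of $k(Z)$ of degree $5^3$. This extension is $k(X)$: the equation shows that the $5$-torsion of $H$ has rank exactly $4$, so $H$ has only one quotient $(\mathbb Z/5)^3$.

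If the class of $y$ is not a combination of those of the $u_i$, the action is therefore toric. Otherwise $y$ has the class of a Laurent monomial $M$ in $u_3,u_4$. Let $t$ generate the monomials of class $0$ in $u_3,u_4$, and put $v_i=u_4^\epsilon u_i/M^2$. Then $v_1,v_2,t$ is a basis of the monomials of class $0$ in $u$, and
$$(y/M)^2=v_1+v_2+t^aP(t),\qquad t^a=u_4^\epsilon u_3^{k_3}/M^2,\qquad t^{\deg P}=u_4^{k_4}/u_3^{k_3}.$$
Here $P(0)\ne0$, and $\deg P$ divides $k_3$ and $k_4$. By changing $M$ we can alter $a$ by any even integer.

If $\deg P=1$, replacing $t$ by $1/t$ changes the parity of $a$. If $\deg P=2$, then $k_3=2$, and the exponent of $u_3$ shows that $a$ is even. If $\deg P=3$, then $\epsilon=0$, $k_3=k_4=3$ and $t=u_4/u_3$; but $u_3^3/M^2$ is not a power of $t$, so this case does not occur. We can thus take $a=0$, which proves Proposition 4.1. ∎

## 5. Irrationality of the exceptional threefolds

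Part b) of the Theorem follows from part a), Proposition 4.1 and the next result.

**Proposition 5.1.** *None of the threefolds $X_P$ is rational.*

*Proof.* If $\deg P=1$, then $X_P$ is birational to the quintic
$$x_0y^2=x_0^5+x_1^5+x_2^5+x_3^5\quad\text{in }\mathbb P(1,1,1,1,2).$$
If $P$ has two distinct roots, $X_P$ is birational to a hypersurface of degree $10$ in $\mathbb P(1,1,2,2,5)$. Both are quasi-smooth members of the $95$ families of Fano threefold hypersurfaces of index $1$. All such members are birationally rigid, hence irrational [CP].

If $P$ has a double root, we may take $P=(1+t)^2$. Let $W\subset\mathbb P^4$ be the Fermat quintic $\sum_{i=0}^4z_i^5=0$, and let $\mu=\mu_5$ act with weights $(0,0,1,1,2)$. The formulas
$$y=\frac{z_0^5+z_1^5-z_4^5}{z_2^5},\qquad x_i=-4^{1/5}\,\frac{z_{i-1}z_4}{z_2^2}\quad(i=1,2),\qquad x_3=\frac{z_3}{z_2}$$
identify $X_P$ birationally with $W/\mu$. The group $\mu$ has ten fixed points on $W$. Let $\tilde X$ be a $G$-equivariant projective resolution of $W/\mu$, toric over each of the ten singular points. Its exceptional fibres have no homology or cohomology in odd degree.

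We first show that the natural map $H_3(W,\mathbb Z)\to H_3(\tilde X,\mathbb Z)$ is onto. The equivariant homology group $H_3^\mu(W)$ is the third homology group of the smooth locus of $W/\mu$. It surjects onto $H_3(\tilde X)$, and the classes coming from the fixed points map to zero. By the Lefschetz theorem, the kernel of $H_3^\mu(W)\to H_3^\mu(\mathbb P^4)$ is the image of $H_3(W)$.

The group $H_3^\mu(\mathbb P^4)$ is dual to the torsion of $H^4_\mu(\mathbb P^4)$. This torsion has basis $e^2,eh$, where $e$ generates $H^2(\mu,\mathbb Z)$ and $h$ is the equivariant hyperplane class. At the two kinds of fixed points $h$ restricts to $0$ and to $\pm e$. So the fixed points generate $H_3^\mu(\mathbb P^4)$, and the surjectivity follows.

By Pham's theorem [Ph], $H_3(W,\mathbb Z)$ is a cyclic module over $\mathbb Z[\mu_5^5]$. Its characters are the $(a_i)\in(\mathbb F_5^*)^5$ with $\sum a_i=0$, each occurring once. Exactly $36$ of them are trivial on $\mu$, and they generate the character group of $G$. So the intermediate Jacobian $J$ of $\tilde X$ has dimension $18$, and $G$ acts faithfully on it. Moreover $H_1(J,\mathbb Z_5)$ is cyclic over the local ring $\mathbb Z_5[G]$, hence indecomposable.

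Suppose that $\tilde X$ is rational. Then $J$, with its principal polarization, is a product of Jacobians of curves [CG]. By indecomposability $G$ permutes the factors transitively. Their number is a power of $5$ dividing $18$, so there is only one. By the Torelli theorem, $(\mathbb Z/5)^3$ then acts faithfully on a curve of genus $18$. Hurwitz's formula [B1, Lemma 3.7] would give $25\mid34$, a contradiction. ∎

## References

[ADHL] I. Arzhantsev, U. Derenthal, J. Hausen, A. Laface: *Cox rings*. Cambridge Univ. Press (2015).

[AP] C. Allday, V. Puppe: *Cohomological methods in transformation groups*. Cambridge Univ. Press (1993).

[B1] A. Beauville: *$p$-elementary subgroups of the Cremona group*. J. Algebra **314** (2007), 553–564.

[B2] A. Beauville: *Non-rationality of the symmetric sextic Fano threefold*. In: Geometry and arithmetic, EMS (2012).

[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan: *Existence of minimal models for varieties of log general type*. J. Amer. Math. Soc. **23** (2010), 405–468.

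[BMSZ] M. Brown, J. McKernan, R. Svaldi, H. Zong: *A geometric characterization of toric varieties*. Duke Math. J. **167** (2018), 923–995.

[CG] H. Clemens, P. Griffiths: *The intermediate Jacobian of the cubic threefold*. Ann. of Math. **95** (1972), 281–356.

[CP] I. Cheltsov, J. Park: *Birationally rigid Fano threefold hypersurfaces*. Mem. Amer. Math. Soc. **246** (2017).

[E] J. Edmonds: *Minimum partition of a matroid into independent subsets*. J. Res. Nat. Bur. Standards **69B** (1965), 67–72.

[FL] E. Fiammengo, M. Lüders: *Stably $\mathbb A^1$-connected varieties that are not $\mathbb A^1$-connected*. arXiv:2612.25123.

[H] O. Haution: *Fixed point theorems involving numerical invariants*. Compos. Math. **155** (2019), 260–288.

[K1] J. Kollár: *Nonrational hypersurfaces*. J. Amer. Math. Soc. **8** (1995), 241–249.

[K2] J. Kollár: *Singularities of the minimal model program*. Cambridge Univ. Press (2013).

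[Ku] F.-V. Kuhlmann: *Elimination of ramification I: the generalized stability theorem*. Trans. Amer. Math. Soc. **362** (2010), 5697–5727.

[KZ] J. Kollár, Z. Zhuang: *Essential dimension of isogenies*. arXiv:2402.15362.

[L1] K. Loginov: *Actions of $(\mathbb Z/4)^4$ on rationally connected threefolds*. arXiv:2607.23587.

[L2] K. Loginov: *Finite abelian groups acting on rationally connected threefolds III: Classification*. arXiv:2611.28885.

[La] R. Lazarsfeld: *Positivity in algebraic geometry II*. Springer (2004).

[Ph] F. Pham: *Formules de Picard–Lefschetz généralisées et ramification des intégrales*. Bull. Soc. Math. France **93** (1965), 333–367.

[Pr] Yu. Prokhorov: *$p$-elementary subgroups of the Cremona group of rank 3*. arXiv:0909.3302.

[R] M. Reid: *Young person's guide to canonical singularities*. Proc. Sympos. Pure Math. **46** (1987), 345–414.

[Te] M. Temkin: *Metrization of differential pluriforms on Berkovich analytic spaces*. arXiv:1410.3079.

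[To] B. Totaro: *Hypersurfaces that are not stably rational*. J. Amer. Math. Soc. **29** (2016), 883–891.

[X1] C. Xu: *Finiteness of algebraic fundamental groups*. Compos. Math. **150** (2014), 409–414.

[X2] J. Xu: *A remark on the rank of finite $p$-groups of birational automorphisms*. C. R. Math. **358** (2020), 827–829.
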